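\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\RL}{R_{\sf L}}
\newcommand{\DB}{D_{\sf B}}
\newcommand{\DE}{D_{\sf E}}
\newcommand{\dB}{d_{\sf B}}
\newcommand{\dE}{d_{\sf E}}
\newcommand{\hI}{\hat{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{property}{Property}

\title{The Henchman Problem: A Short Proof by\\ Thinning the One-Time Pad}
\author{Claude}
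\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schieler and Cuff found the optimal tradeoff between rates and distortions in the Shannon cipher system when the eavesdropper is judged by the best entry of a list of reconstructions. We give a short, self-contained proof of their result that covers lossless and lossy communication together. The transmitter compresses the source with an ordinary rate-distortion code and adds to the index a pad that the key selects from a fixed table. One averaging step produces a table that is nearly as good as a full one-time pad against the relevant guesses. The converse follows from a single typical outcome at each blocklength. The proof needs no likelihood encoder, no soft covering lemma, and no continuity property of rate-distortion functions.
\end{abstract}

\section{Introduction}
In the Shannon cipher system \cite{Shannon1949}, Node A describes an i.i.d.\ source $X^n$ to Node B by a public message $M$, and the two protect the description with a secret key of rate $R_0$. Schieler and Cuff \cite{Schieler2014} proposed to measure secrecy by letting the eavesdropper write down $2^{n\RL}$ reconstructions and counting only the best one. Two attacks are always available. The eavesdropper can disregard $M$ and list a rate-distortion codebook. If $\RL\geq R_0$, she can also try every key and spend the remaining rate on refining each decryption. The main result of \cite{Schieler2014} says that, against a well-designed cipher, nothing beats the better of these two attacks.

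The original proof draws a random codebook for each key, applies a likelihood encoder, and uses the soft covering lemma \cite{Cuff2013} to pass to an idealized distribution. It then establishes a strong converse for compressing a randomly chosen codeword, once for the codeword itself and once for a noisy version of it. The lossy converse calls on a theorem of Weissman and Ordentlich \cite{Weissman2005}. Both directions use the continuity of rate-distortion functions in the source distribution.

Other routes have been found since. For lossless communication, Yu, Li, and Li \cite{Yu2015} bin a random codebook and pad the index within the bin; their analysis, which also covers attacks spanning many blocks, requires several concentration properties of the codebook. In \cite{Yu2017} they treat noisy channels and give an information-spectrum converse. Weinberger and Merhav \cite{Weinberger2017} and Issa and Wagner \cite{Issa2017} study the closely related exponent of a single successful guess. The scheme of \cite{Issa2017} is the nearest to ours: it generates many type-covering codes at random and lets the key choose among them. Like those two papers, we use types and bound one guess at a time.

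The earlier schemes obtain secrecy from the way their codebooks are constructed, so compression and secrecy must be analyzed on the same random object. Here one source code is fixed first, with no regard for secrecy. Its index $J$ lies in a cyclic group, and the message is
\begin{equation}
M=J+s_K,
\end{equation}
where $s_1,s_2,\ldots$ is a public table with one pad for each key. Node B recovers $J$ whatever the table is, so the table can be chosen for secrecy alone. A uniform pad would be perfect. Lemma~\ref{pad} shows that a small sample of pads is almost as good under two conditions, and these conditions correspond to the two attacks above. Both are verified by the same one-line estimate, which also gives the rate bound in the converse.

The ingredients have precedents. Adding a pad from a small set is the construction used for entropic security by Russell and Wang \cite{Russell2002} and Dodis and Smith \cite{Dodis2005}. Replacing a large ensemble by a small sample that passes exponentially many tests is Ahlswede's elimination technique \cite{Ahlswede1978}. The exponential moment in Lemma~\ref{pad} is the one behind the Chernoff bounds of \cite{Schieler2014}. The simplification comes from applying it to the pads, under the true distribution of the system, which leaves no idealized distribution or codebook subproblem to analyze.

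\subsection*{Organization}
Section~\ref{sec:prelim} collects two standard lemmas on types and defines the problem. Section~\ref{sec:main} states the lossless and lossy theorems. They are proved together in Section~\ref{sec:converse} (converse) and Section~\ref{sec:achievability} (achievability). Beyond elementary facts about mutual information, the only results quoted without proof are the counting bounds in Property~\ref{types}(a)--(c).

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation}
The alphabets $\Xcal$, $\Ycal$, and $\Zcal$ are finite, and logarithms are binary. Node B and the eavesdropper have distortion measures $\dB:\Xcal\times\Ycal\to[0,\infty)$ and $\dE:\Xcal\times\Zcal\to[0,\infty)$, which are extended to sequences by averaging. We write $T_{x^nz^n}$ for the joint type of $(x^n,z^n)$ and $\hI(x^n;z^n)$ for the mutual information of that type, with the same conventions for more sequences and for conditioning. Let
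\begin{equation}
\kappa_n\triangleq(n+1)^{|\Xcal||\Ycal||\Zcal|},\qquad \delta_n\triangleq n^{-1/3},
\end{equation}
and note that $2^{n\delta_n}$ outgrows every polynomial. The source $X^n$ is i.i.d.\ $P_X$, and its typical set is
\begin{equation}
\Tcal_n\triangleq\{x^n: |T_{x^n}(x)-P_X(x)|\leq\delta_n\text{ for all }x\}.
\end{equation}
Chebyshev's inequality gives $\Pbb[X^n\in\Tcal_n]\to1$.

\subsection{Types}
\begin{property}
\label{types}
Let $\Acal$ and $\Bcal$ be alphabets with $|\Acal||\Bcal|\leq|\Xcal||\Ycal||\Zcal|$.
\begin{enumerate}[(a)]
\item There are at most $\kappa_n$ joint types on $\Acal\times\Bcal$.
\item If $V$ is such a type and $T_{b^n}=V_B$, then the number of $a^n$ with $T_{a^nb^n}=V$ lies between $\kappa_n^{-1}2^{nH_V(A|B)}$ and $2^{nH_V(A|B)}$.
\item $\Pbb[X^n=x^n]\leq2^{-nH(T_{x^n})}$.
\item For every $b^n$ and every channel $W_{A|B}$, there is an $a^n$ such that $T_{a^nb^n}$ is within $1/n$ of $T_{b^n}W_{A|B}$ in each entry.
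\end{enumerate}
\end{property}
Parts (a)--(c) are in \cite[Ch.~2]{Csiszar2011}. For (d), fix $b$ and round each number $nT_{b^n}(b)W(a|b)$ up or down so that the sum over $a$ is preserved.

\begin{lemma}
\label{tail}
For any fixed sequence $u^n$ over $\Ycal$, $\Zcal$, or $\Ycal\times\Zcal$, and any real $t$,
\begin{equation}
\Pbb\big[\hI(X^n;u^n)>t\big]\leq\kappa_n2^{-nt}.
\end{equation}
\end{lemma}
\begin{proof}
By (b) and (c), $\Pbb[T_{X^nu^n}=V]\leq2^{nH_V(X|U)-nH_V(X)}=2^{-nI_V(X;U)}$. Sum over the types with $I_V(X;U)>t$.
\end{proof}

The second lemma is type covering (cf.\ \cite[Lemma~9.1]{Csiszar2011}) with side information. The usual random selection argument proves it and is written out in the appendix.

\begin{lemma}
\label{cover}
Let $n$ exceed a threshold that depends only on the alphabet sizes. For every $r\geq0$ and $u^n\in\Ycal^n$ there is a set $\Ccal_r(u^n)\subseteq\Zcal^n$ of size at most $2^{n(r+\delta_n)}$ with the following property. Whenever $\hI(x^n;z^n|u^n)\leq r$, some $\tilde z^n\in\Ccal_r(u^n)$ satisfies $T_{x^nu^n\tilde z^n}=T_{x^nu^nz^n}$.
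\end{lemma}
A constant $u^n$ gives the version without side information. By symmetry, that version also holds with $\Ycal$ in place of $\Zcal$.

\subsection{Problem setup}
The rates $R$, $R_0$, and $\RL$ are nonnegative. The key $K$ is independent of $X^n$ and uniform on $\{1,\ldots,N\}$, where $N=\lfloor2^{nR_0}\rfloor$. In an $(n,R,R_0)$ code, an encoder maps $(X^n,K)$ to a message $M$ taking at most $2^{nR}$ values, and a decoder maps $(M,K)$ to $Y^n\in\Ycal^n$. Either map may be stochastic. A \emph{list} $\Lcal$ assigns to each message $m$ a set $\Lcal(m)\subseteq\Zcal^n$ of size at most $2^{n\RL}$.

\begin{defn}
\label{ach}
The tuple $(R,R_0,\RL,\DB,\DE)$ is achievable if some sequence of $(n,R,R_0)$ codes satisfies, for every $\eps>0$,
\begin{align}
\Pbb\big[\dB(X^n,Y^n)\leq\DB+\eps\big]&\to1,\label{reliable}\\
\min_{\Lcal}\Pbb\Big[\min_{z^n\in\Lcal(M)}\dE(X^n,z^n)\geq\DE-\eps\Big]&\to1.\label{secure}
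\end{align}
The tuple $(R,R_0,\RL,\DE)$ is losslessly achievable if the same holds with $\Ycal=\Xcal$ and with \eqref{reliable} replaced by $\Pbb[Y^n=X^n]\to1$.
\end{defn}

\subsection{The henchman problem}
In the other formulation of \cite{Schieler2014}, a henchman who sees $(X^n,M)$ sends one of at most $2^{n\RL}$ hints, and the eavesdropper turns $M$ and the hint into a single reconstruction. The reconstructions for all possible hints form a list that does at least as well. Conversely, given a list, the henchman can point to its best entry. The two formulations are therefore equivalent, and we work with lists.

\section{Main Results}
\label{sec:main}
For a joint distribution $P_{XU}$, define
\begin{equation}
D(r,P_{XU})\triangleq\min_{P_{Z|XU}:\,I(X;Z|U)\leq r}\Ebb\,\dE(X,Z),
\end{equation}
which is $+\infty$ when $r<0$. When $U$ is constant this is the distortion-rate function of the source, written $D(r)$.

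\begin{thm}[{Lossless communication \cite[Theorem 1]{Schieler2014}}]
\label{lossless}
Assume that $\min_z\dE(x,z)=0$ for all $x$. Every losslessly achievable tuple satisfies
\begin{equation}
R\geq H(X),\qquad \DE\leq D(\RL)\cdot\mathbf{1}\{R_0>\RL\}.
\end{equation}
Every tuple that satisfies these inequalities with $R>H(X)$ is losslessly achievable.
\end{thm}

\begin{thm}[{Lossy communication \cite[Theorem 3]{Schieler2014}}]
\label{lossy}
Every achievable tuple satisfies, for some $P_{XY}=P_XP_{Y|X}$,
\begin{equation}
\label{region}
\begin{aligned}
R&\geq I(X;Y),\\
\DB&\geq\Ebb\,\dB(X,Y),\\
\DE&\leq\min\{D(\RL),\,D(\RL-R_0,P_{XY})\}.
\end{aligned}
\end{equation}
Every tuple that satisfies \eqref{region} for some $P_{Y|X}$ with $R>I(X;Y)$ is achievable.
\end{thm}

When $\RL<R_0$, the second term of the minimum is infinite, so \eqref{region} is the two-case formula of \cite{Schieler2014}. When $Y=X$ and $\min_z\dE(x,z)=0$ for all $x$, that term is zero for $\RL\geq R_0$, and the minimum equals $D(\RL)\cdot\mathbf{1}\{R_0>\RL\}$.

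Each theorem implies that the achievable tuples and the solutions of the inequalities have the same closure. This is how the statements in \cite{Schieler2014} should be read, because the jump at $\RL=R_0$ can prevent the solution set from being closed. The converses as stated here hold at $\RL=R_0$ as well.

\section{Converse}
\label{sec:converse}
The plan is to find, for each $n$, one outcome on which Node B succeeds and both attacks fail. A limit point of the types of these outcomes will serve as $P_{XY}$.

Take an achievable tuple. Since \eqref{reliable} and \eqref{secure} hold for each fixed $\eps$, they hold with $\eps$ replaced by a sequence $\eps_n$ that tends to zero slowly enough. We may assume $Y^n=g(M,K)$ for a function $g$. Indeed, choosing $g(m,k)$ to maximize the conditional probability of $\dB(X^n,g(m,k))\leq\DB+\eps_n$ given $(M,K)=(m,k)$ can only help \eqref{reliable}, and it has no effect on \eqref{secure}.

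\subsection{Two attacks}
We treat the attacks together by describing each with a sequence $U^n\in\Ycal^n$ and a rate $r\geq0$:
\begin{enumerate}[1)]
\item $U^n$ is a fixed constant sequence and $r=\RL$;
\item $U^n=Y^n$ and $r=\RL-R_0$ (used only if $\RL\geq R_0$).
\end{enumerate}
In each case, $M$ determines at most $2^{n(\RL-r)}$ candidates for $U^n$. In the first case there is one candidate, and in the second they are $g(M,1),\ldots,g(M,N)$. Given sets $\Ccal(u^n)\subseteq\Zcal^n$ of size at most $2^{nr}$, their union over the candidates is a list that contains $\Ccal(U^n)$. So \eqref{secure} implies that the event
\begin{equation}
\label{fail}
\dE(X^n,z^n)\geq\DE-\eps_n\quad\text{for all }z^n\in\Ccal(U^n)
\end{equation}
has probability tending to one. If $r>0$, we apply this to the sets $\Ccal_{r-\delta_n}(u^n)$ of Lemma~\ref{cover}. If $r=0$, we apply it to the singletons $\{(\phi(u_1),\ldots,\phi(u_n))\}$, once for each map $\phi:\Ycal\to\Zcal$.

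\subsection{One outcome}
Given $K=k$, the source is still i.i.d.\ and $Y^n$ is one of at most $2^{nR}$ fixed sequences. Lemma~\ref{tail} and a union bound therefore give the following form of the bound of \cite{Weissman2005}:
\begin{equation}
\Pbb\big[\hI(X^n;Y^n)>R+\delta_n\big]\leq\kappa_n2^{-n\delta_n}\to0.
\end{equation}
We now have a bounded number of events whose probabilities tend to one. Hence, for each large $n$, there is a realization $(x^n,y^n)$ that satisfies all of the chosen instances of \eqref{fail} together with
\begin{equation}
x^n\in\Tcal_n,\qquad\hI(x^n;y^n)\leq R+\delta_n,\qquad\dB(x^n,y^n)\leq\DB+\eps_n.
\end{equation}
Pass to a subsequence along which $T_{x^ny^n}$ converges, and call the limit $P_{XY}$. It has marginal $P_X$ and satisfies the first two lines of \eqref{region}.

The third line follows once we show that $\DE\leq D(r,P_{XU})$ for each attack, where $U$ is a constant or $Y$, respectively. Let $u^n$ be the value of $U^n$ in the chosen realization, so that $T_{x^nu^n}\to P_{XU}$.

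Suppose $r=0$. The limit of \eqref{fail} reads $\DE\leq\Ebb\,\dE(X,\phi(U))$ for every $\phi$. The minimum over $\phi$ is $D(0,P_{XU})$, because $I(X;Z|U)=0$ means that $Z$ is a randomized function of $U$.

Suppose $r>0$. Take a channel that attains $D(r,P_{XU})$, and let $W_{Z|XU}$ be its mixture with a constant channel, the latter having weight $\lambda\in(0,1)$. By convexity, $I(X;Z|U)\leq(1-\lambda)r<r$ under $W$. Property~\ref{types}(d) provides sequences $z^n$ with $T_{x^nu^nz^n}\to P_{XU}W$, so $\hI(x^n;z^n|u^n)\leq r-\delta_n$ for large $n$. By Lemma~\ref{cover}, some element of $\Ccal_{r-\delta_n}(u^n)$ has the same distortion from $x^n$ as $z^n$ does. Then \eqref{fail} yields
\begin{equation}
\DE\leq\lim\dE(x^n,z^n)\leq(1-\lambda)D(r,P_{XU})+\lambda\max_{x,z}\dE(x,z).
\end{equation}
Letting $\lambda\to0$ proves the converse of Theorem~\ref{lossy}.

A losslessly achievable tuple is achievable with Hamming distortion $\dB$ and $\DB=0$. The second line of \eqref{region} then forces $Y=X$, and the other two lines are the converse of Theorem~\ref{lossless}.

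\section{Achievability}
\label{sec:achievability}
Suppose that a source code has produced an index $J\in\Zbb_S$, and let $\Ecal$ be an event determined by the source, such as the success of a particular guess. A uniform pad would make $M$ uniform and independent of the source, so that $\Pbb[\Ecal,M=m]=\Pbb[\Ecal]/S$. Our key can select only $N$ pads. We first ask how closely $N$ pads can imitate this identity for many events at once.

\subsection{Interlude: thinning the one-time pad}
\begin{lemma}
\label{pad}
Let $J$ be a random element of $\Zbb_S$, let $\{\Ecal_z\}_{z\in\Ical}$ be a finite nonempty family of events, and let $K$ be uniform on $\{1,\ldots,N\}$ and independent of $(J,\{\Ecal_z\})$. Suppose that $p>0$ and that, for all $z$ and $j$,
\begin{equation}
\label{two}
\Pbb[\Ecal_z]\leq p,\qquad\Pbb[\Ecal_z,\,J=j]\leq\frac{pN}{S}.
\end{equation}
Then there are $s_1,\ldots,s_N\in\Zbb_S$ such that $M=J+s_K$ satisfies, for all $z$ and $m$,
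\begin{equation}
\label{flat}
\Pbb[\Ecal_z,\,M=m]\leq\frac{p}{S}\log\big(4S|\Ical|\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $f_{z,m}(s)\triangleq\frac{S}{pN}\Pbb[\Ecal_z,\,J=m-s]$. By \eqref{two}, this function takes values in $[0,1]$, and its average over $s\in\Zbb_S$ is at most $1/N$. For any table of pads,
\begin{equation}
\Pbb[\Ecal_z,\,M=m]=\frac{p}{S}\sum_{k=1}^Nf_{z,m}(s_k).
\end{equation}
Draw the pads independently and uniformly. Since $2^t\leq1+t$ on $[0,1]$,
\begin{equation}
\Ebb\sum_{z,m}2^{\sum_kf_{z,m}(s_k)}\leq S|\Ical|\Big(1+\frac1N\Big)^N<4S|\Ical|.
\end{equation}
For some table the sum on the left is below $4S|\Ical|$, and hence so is each of its terms. Taking logarithms gives \eqref{flat}.
\end{proof}

Up to the logarithmic factor, both conditions in \eqref{two} are necessary. Summing \eqref{flat} over $m$ recovers the first, which concerns an eavesdropper who disregards the message. The inequality $\Pbb[\Ecal_z,\,J=j]/N\leq\Pbb[\Ecal_z,\,M=j+s_1]$ recovers the second, which concerns one who guesses the key.

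\subsection{Compression followed by padding}
Fix $P_{Y|X}$ and a tuple that satisfies \eqref{region} with $R>I(X;Y)$.

\emph{The code.} Use Property~\ref{types}(d) to give each $x^n\in\Tcal_n$ a partner $y^n$ whose joint type with $x^n$ is within $1/n$ of $T_{x^n}P_{Y|X}$. These joint types converge to $P_{XY}$ uniformly over $\Tcal_n$, so the largest of their mutual informations, $r_n$, tends to $I(X;Y)$. Lemma~\ref{cover}, without side information, provides a codebook $\{y^n(j)\}_{j\in\Zbb_S}$ of size
\begin{equation}
\label{size}
S\leq2^{n(r_n+\delta_n)}
\end{equation}
in which each $x^n\in\Tcal_n$ has a codeword of the same joint type as its partner. Let $J$ be the index of the first such codeword for $X^n$, and put $J=0$ if $X^n\notin\Tcal_n$.

Node A sends $M=J+s_K$, with the pads chosen below. Node B subtracts $s_K$ and outputs $Y^n=y^n(J)$. For large $n$ we have $S\leq2^{nR}$, and \eqref{reliable} holds because $T_{X^nY^n}\to P_{XY}$ uniformly on $\{X^n\in\Tcal_n\}$.

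\emph{The pads.} Let $t_n\triangleq\RL+\delta_n$ and $p\triangleq\kappa_n2^{-nt_n}$. For each $z^n\in\Zcal^n$, consider the event
\begin{equation}
\label{event}
\Ecal_{z^n}\triangleq\Big\{\hI(X^n;z^n)>t_n\ \text{ and }\ \hI(X^n;Y^n,z^n)>t_n+\tfrac1n\log\tfrac SN\Big\},
\end{equation}
which is determined by $X^n$. Lemma~\ref{tail} with $u^n=z^n$ gives $\Pbb[\Ecal_{z^n}]\leq p$. On $\{J=j\}$ we have $Y^n=y^n(j)$, so the same lemma with $u^n=(y^n(j),z^n)$ gives $\Pbb[\Ecal_{z^n},\,J=j]\leq pN/S$. These are the two conditions in \eqref{two}, and we take the pads from Lemma~\ref{pad}. For every list $\Lcal$,
\begin{align}
\Pbb\big[\Ecal_{z^n}\text{ occurs for some }z^n\in\Lcal(M)\big]
&\leq\sum_{m\in\Zbb_S}\ \sum_{z^n\in\Lcal(m)}\Pbb[\Ecal_{z^n},\,M=m]\\
&\leq\kappa_n2^{-n\delta_n}\log\big(4S|\Zcal|^n\big)\to0.\label{small}
\end{align}

\emph{The distortion.} Fix $\eps>0$. We claim that, for all large $n$ and all $z^n$,
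\begin{equation}
\label{claim}
\{X^n\in\Tcal_n,\ \dE(X^n,z^n)<\DE-\eps\}\subseteq\Ecal_{z^n}.
\end{equation}
If not, there is a counterexample $(x^n,z^n)$ for infinitely many $n$; let $y^n$ be the codeword assigned to $x^n$. Pass to a subsequence along which the same inequality in \eqref{event} fails and $T_{x^ny^nz^n}$ converges. The limit $P_{XYZ}$ extends $P_{XY}$ and has $\Ebb\,\dE(X,Z)\leq\DE-\eps$. By \eqref{size}, $\limsup\frac1n\log\frac SN\leq I(X;Y)-R_0$, so the limit satisfies
\begin{equation}
I(X;Z)\leq\RL\qquad\text{or}\qquad I(X;Y,Z)\leq\RL+I(X;Y)-R_0.
\end{equation}
The second alternative says that $I(X;Z|Y)\leq\RL-R_0$. In either case, the definition of $D$ gives
\begin{equation}
\Ebb\,\dE(X,Z)\geq\min\{D(\RL),\,D(\RL-R_0,P_{XY})\}\geq\DE.
\end{equation}
This contradiction proves \eqref{claim}.

By \eqref{small} and \eqref{claim}, the probability that $\Lcal(M)$ contains an entry with distortion below $\DE-\eps$ is at most $\Pbb[X^n\notin\Tcal_n]+o(1)$, uniformly over all lists. This is \eqref{secure}, and Theorem~\ref{lossy} is proved.

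For Theorem~\ref{lossless}, take $Y=X$ and let each $x^n\in\Tcal_n$ be its own partner. A codeword of the same joint type must then equal $x^n$, so $Y^n=X^n$ whenever $X^n\in\Tcal_n$. The rest of the argument is unchanged.

The resulting encoder and decoder are deterministic. Their construction never refers to $\dE$, so one sequence of codes works for every distortion measure on $\Xcal\times\Zcal$.

\appendices
\section{Proof of Lemma~\ref{cover}}
Fix a joint type $V=V_{XUZ}$ with $V_U=T_{u^n}$ and $I_V(X;Z|U)\leq r$. Draw $\tilde Z^n$ uniformly from the sequences whose joint type with $u^n$ is $V_{UZ}$. For each $x^n$ with $T_{x^nu^n}=V_{XU}$, Property~\ref{types}(b) gives
\begin{equation}
\Pbb\big[T_{x^nu^n\tilde Z^n}=V\big]\geq\frac{\kappa_n^{-1}2^{nH_V(Z|X,U)}}{2^{nH_V(Z|U)}}\geq\kappa_n^{-1}2^{-nr}.
\end{equation}
After $\lceil n|\Xcal|\kappa_n2^{nr}\rceil$ independent draws, the expected number of such $x^n$ for which no draw has produced the type $V$ is at most $|\Xcal|^ne^{-n|\Xcal|}<1$. Some set of draws therefore misses none of them. Let $\Ccal_r(u^n)$ be the union of these sets over the at most $\kappa_n$ choices of $V$. Its size is at most $2n|\Xcal|\kappa_n^22^{nr}$, which is below $2^{n(r+\delta_n)}$ once $n$ exceeds a threshold that depends only on the alphabet sizes.

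\end{document}
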